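\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\quad$\Box$\vspace{2ex}}

\title{Rigid local systems and arbitrary plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Katz's criterion of rigidity to the complement of an arbitrary germ of plane curve $Y$, and classify the irreducible rigid local systems with semisimple monodromy around the exceptional curves of its resolution. When $Y$ is a branch we list the rigid Pochhammer local systems of multiplicity one with generic special eigenvalue. We then show that the local form of Simpson's conjecture is false: rigid local systems with finite local data are all integral if and only if $Y$ has the topological type of a weighted homogeneous curve. The non-integral ones give germs of regular holonomic $\mathfrak D$-modules in two variables that are not algebraic in any system of coordinates.
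\end{abstract}

\maketitle

\section{Introduction}

The monodromy of a Fuchsian differential equation is a tuple of matrices with product the identity. The conjugacy class of each matrix can be read from the equation, while the tuple itself is a transcendental object. Riemann and Levelt could compute it for the hypergeometric equations because there the classes determine the tuple. Katz \cite{Kt} built a complete theory of the irreducible local systems with this property, the \emph{rigid} ones. It has three parts: (i) \emph{a numerical criterion of rigidity}; (ii) \emph{a classification}; (iii) \emph{the theorem that rigid local systems with quasi-unipotent local monodromies are of geometric origin}. In particular these are integral and underlie variations of Hodge structure.

Simpson \cite{Sp} conjectured that (iii) holds on algebraic varieties of any dimension. Esnault and Groechenig \cite{EG} proved integrality for cohomologically rigid local systems on smooth quasi-projective varieties. In \cite{EG2} they study a class which contains the local systems determined by their local monodromies.

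There is a parallel local theory in two variables. It starts with the holonomic systems free from accessory parameters of Sato, Kashiwara, Kimura and Oshima \cite{SKKO}. Neto \cite{N} identified the relevant $\mathfrak D$-modules with the \emph{Pochhammer} local systems on the complement of a germ of curve $Y$. Neto and Silva \cite{NS} defined rigidity on this complement through the restrictions to the tori of a Waldhausen decomposition. For weighted homogeneous $Y$ they related it to rigidity on the Riemann sphere, and they proposed the classification for an arbitrary curve as the next step. Examples on branches were constructed by Silva \cite{Si}. In the language of knot contact homology, examples on iterated torus knots are due to Cornwell and Hemminger \cite{CH}.

The purpose of this paper is to settle what becomes of (i), (ii) and (iii) for an arbitrary germ $Y$. Let $E_v$ be the exceptional curves of its minimal embedded resolution, and $e_v$ the Euler characteristic of $E_v$ minus the double points of the total transform. Given a local system, let $z(\delta_v)$ be the dimension of the centralizer of its monodromy around $E_v$. Let $z(T_i)$ be the dimension of the centralizer of its monodromy on the torus around the $i$-th branch. We call the local system \emph{non-logarithmic} if the monodromy around each $E_v$ is semisimple.

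\begin{theorem}\label{A}
An irreducible non-logarithmic local system on the complement of $Y$ is rigid if and only if it is cohomologically rigid, if and only if
\[ \sum_v e_v\,z(\delta_v)+\sum_i z(T_i)=2. \]
These local systems are in explicit bijection with the admissible sets (Definition \ref{adm}) of twisted rigid local systems on the punctured spheres $E_v$.
\end{theorem}

Cohomological rigidity only involves the monodromies around the branches of $Y$. So rigidity does not really depend on the tori used to define it. For the local systems considered in \cite{NS} we can dispense with the hypothesis on logarithms when $Y$ is a branch.

\begin{theorem}\label{B}
Let $Y$ be a branch and let $\lambda\in\C^*$ avoid an explicit finite set of roots of unity. The irreducible rigid Pochhammer local systems of multiplicity one with special eigenvalue $\lambda$ are in bijection with the labelled trees of Definition \ref{trees} that verify condition (\ref{nonres}).
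\end{theorem}

Thus (i) and (ii) survive. Part (iii) fails, and its failure characterizes the weighted homogeneous curves.

\begin{theorem}\label{C}
Consider the irreducible rigid local systems with finite local data on the complement of $Y$.
\begin{enumerate}
\item[$(a)$] They are all integral if and only if $Y$ is topologically weighted homogeneous. Otherwise there are infinitely many non-integral ones of rank three.
\item[$(b)$] If $Y$ is a branch, they are all integral and underlie polarized complex variations of Hodge structure if and only if $Y=\{y^k=x^n\}$ in suitable coordinates.
\item[$(c)$] A non-integral one is not the germ of a local system on an algebraic surface, in any system of coordinates.
\end{enumerate}
\end{theorem}

The examples in $(a)$ are cohomologically rigid, so the theorem of \cite{EG} has no local analogue. By $(c)$ they do not affect Simpson's conjecture for algebraic varieties. Non-integral representations of $3$-manifold groups have been studied for other reasons, see \cite{SZ}. Rigid local systems with logarithms are not classified here, apart from what Theorem \ref{B} says about them.

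Section \ref{geo} fixes the topology. In Section \ref{rigid} we introduce the index of rigidity. Sections \ref{recog} and \ref{recon} complete the proof of Theorem \ref{A}. In Section \ref{poch} we prove Theorem \ref{B} and work out an example. Sections \ref{simpson} and \ref{dmod} contain the proof of Theorem \ref{C}.

\section{Geometric settings}\label{geo}

\subsection{The decomposition given by the resolution}

Let $Y$ be a reduced germ of curve at the origin of $\C^2$, with branches $Y_i$. We exclude smooth curves and nodes, whose complements have abelian fundamental group. Let $M$ be the exterior of the link of $Y$ in a Milnor sphere. We identify local systems on the complement of $Y$ with local systems on $M$. The following facts can be found in \cite{Mu,EN}.

Let $\Sigma_v$ be obtained from $E_v$ by removing small disks around the double points of the total transform of $Y$, so that $e_v=\chi(\Sigma_v)$. Then $M$ is the union of the \emph{pieces} $M_v\simeq\Sigma_v\times S^1$. The fiber $\delta_v$ of $M_v$ is a small loop around $E_v$, central in $\pi_1(M_v)$.

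Each double point gives a torus. A point $E_v\cap E_w$ gives an \emph{inner torus}, whose fundamental group has basis $\delta_v,\delta_w$. A point of $E_v$ on the strict transform of $Y_i$ gives a component $T_i$ of $\partial M$, with basis $\delta_v$ and the meridian $\mu_i$. The pieces are glued along a tree, so each inner torus cuts $M$ into two \emph{sides}. The group $H_1(M_v)$ is generated by these loops, with the single relation
\begin{equation}\label{plumb}
b_v\delta_v=\sum_{w\text{ adjacent to }v}\delta_w+\sum_{T_i\subset\partial M_v}\mu_i,\qquad b_v=-E_v^2 .
\end{equation}
The matrix $B=(-E_v\cdot E_w)$ is positive definite. The inverse of each connected principal submatrix of $B$ has positive entries. The meridians form a basis of $H_1(M)$. The homomorphism $\ell:H_1(M)\to\Z$ with $\ell(\mu_i)=1$ for all $i$ is positive on every $\delta_v$.

We call $v$ a \emph{rupture vertex} if $e_v<0$. There is at least one. There is exactly one if and only if $Y$ is \emph{topologically weighted homogeneous}, that is, has the topological type of a weighted homogeneous curve.

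Let $T$ be a component of $\partial M_v$, with basis $\delta_v,\gamma$ as above. The \emph{arm} at $v$ through $T$ is the side of $T$ that does not contain $M_v$. If $T=T_i$ it is a collar of $T_i$. An arm is \emph{marked} if it contains some $T_i$.

\begin{lemma}\label{arms}
Let $A$ be the arm at $v$ through $T$.
\begin{enumerate}
\item[$(a)$] If $A$ is marked, there is $h:H_1(A)\to\Z$ with $h(\delta_v)=0$, $h(\gamma)>0$ and $h(\delta_u)>0$ for every $M_u\subset A$. Every character of finite order of $\pi_1(T)$ extends to one of $\pi_1(A)$.
\item[$(b)$] If $A$ is not marked, $H_1(A)/\langle\delta_v\rangle$ is a nontrivial finite cyclic group generated by $\gamma$.
\end{enumerate}
\end{lemma}
\pf Let $B_A$ be the submatrix of $B$ corresponding to the pieces of $A$.

$(a)$ Set $h(\delta_v)=0$ and $h(\mu_i)=1$, solve (\ref{plumb}) on $A$ by inverting $B_A$, and clear denominators. Since $\ell$ and $h$ are independent on $T$, the map $H_1(T)\to H_1(A)$ is injective. Hence characters extend.

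$(b)$ Now $A$ is a knot exterior in $S^3$, so $H_1(T)$ maps onto $H_1(A)\simeq\Z$. The quotient by $\delta_v$ has order $\det B_A$. Assume that $\det B_A=1$. Then the curves of $A$ span an orthogonal summand of the lattice of all exceptional curves. This lattice has an orthonormal basis, for the form $B$, given by the total transforms of the blown up points. So the summand contains one of these, and the support of that divisor contains a $(-1)$-curve. In the minimal resolution every $(-1)$-curve meets the strict transform of $Y$, a contradiction.\fin

\subsection{Branches and turbines}\label{branches}

Let $Y$ be a branch. Its link is the last term of a sequence of knots $K_0,\ldots,K_g$, where $K_0$ is trivial and $K_j$ is the $(k_j,a_j)$-cable of $K_{j-1}$. Here $k_j\ge2$ is prime to $a_j$, $a_1>k_1$ and $a_{j+1}>k_jk_{j+1}a_j$. Set $w_0=0$ and
\[ N_j=a_j-k_jw_{j-1},\qquad w_j=k_j^2w_{j-1}+(k_j-1)N_j=a_jk_j-N_j . \]
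Then $N_j>k_j$ is prime to $k_j$. The knot $K_j$ is the closure of a positive braid with $n_j=k_1\cdots k_j$ strands and $w_j$ crossings.

Let $M^j$ be the exterior of $K_j$ and set $T^j=\partial M^j$, with standard meridian $\alpha_j$ and parallel $\beta_j$. Then $M^j=M^{j-1}\cup C^j$, where $C^j$ is a turbine without shaft in the sense of \cite{NS}: a solid torus minus a neighbourhood of $K_j$. Write $k=k_j$, $a=a_j$ and choose $r,s$ with $ra=ks+1$. By \cite[Section 2.1]{NS}, $\pi_1(C^j)$ is generated by $\alpha_j,\omega_0,\omega_\infty$ and a central element $\delta_j$, with relations
\begin{equation}\label{turb}
\alpha_j\omega_\infty=\omega_0,\qquad \omega_0^k=\delta_j^r .
\end{equation}
Moreover,
\[ \delta_j=\alpha_{j-1}^a\beta_{j-1}^k=\alpha_j^{ak}\beta_j,\qquad \omega_\infty=\alpha_{j-1}^s\beta_{j-1}^r,\qquad \alpha_{j-1}=\delta_j^r\omega_\infty^{-k}, \]
and $\alpha_{j-1}$ is a product of $k$ conjugates of $\alpha_j$. The singular fiber $c_j=\delta_j^{-s}\omega_0^a$ is the core of the solid torus, and $c_j^k=\delta_j$.

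The tori $T^0,\ldots,T^{g-1}$ are inner tori. The pieces with $e_v=-1$ have fibers $\delta_1,\ldots,\delta_g$. Those with $e_v=1$ have fibers $\alpha_0,c_1,\ldots,c_g$. All other pieces have $e_v=0$.

\section{Rigid local systems}\label{rigid}

\subsection{Review of the case of the Riemann sphere}

Let $\jmath:\Sigma\hookrightarrow\Pp^1$ be a punctured sphere and $\mathcal F$ a local system on $\Sigma$. The spaces $H^0$ and $H^2$ of $\jmath_*\mathcal F$ are the invariants and the coinvariants of $\mathcal F$. The space $H^1$ is the subspace $H^1_{par}(\Sigma,\mathcal F)$ of $H^1(\Sigma,\mathcal F)$ of classes that vanish on the boundary circles. We use three results.

First, an irreducible $\mathcal F$ is rigid if and only if $\chi(\Pp^1,\jmath_*\End\mathcal F)=2$. If it is not, there are non-isomorphic local systems arbitrarily close to it with the same local monodromies \cite[Theorem 1.1.2 and its proof]{Kt}.

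Second, an irreducible rigid local system with local monodromies of finite order is of geometric origin, hence integral \cite[Theorem 8.4.1]{Kt}.

Third, Levelt's theorem \cite[Theorem 3.5]{BH}. Given two coprime monic polynomials of degree $k$ with nonzero roots, there is, up to conjugacy, a unique pair of matrices with these characteristic polynomials whose difference has rank one. It is the pair of companion matrices, and it is irreducible. This also holds over $\overline{\mathbb F}_p$.

Let $S,S'$ be local systems on a piece $M_v$ on which $\delta_v$ acts semisimply. Set $\mathcal F=\Hom(S,S')$. The invariants $\mathcal F^{\delta_v}$ form a direct summand of $\mathcal F$ and a local system on $\Sigma_v$. Let $\langle S,S'\rangle$ be the Euler characteristic of $\jmath_*\mathcal F^{\delta_v}$. Writing $\hom$ for the dimension of the space of morphisms,
\begin{equation}\label{form}
\begin{split}
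\langle S,S'\rangle&=e_v\dim\mathcal F^{\delta_v}+\sum_{T\subset\partial M_v}\dim\mathcal F^{\pi_1(T)}\\
&=\hom(S,S')+\hom(S',S)-\dim H^1_{par}(\Sigma_v,\mathcal F^{\delta_v}).
\end{split}
\end{equation}
We call $S$ a \emph{Katz system} if it is irreducible and $\langle S,S\rangle=2$. Equivalently, $S$ is the product of a character by the inverse image of an irreducible rigid local system on $\Sigma_v$. We call $S,S'$ \emph{orthogonal} if $\langle S,S'\rangle=0$.

\subsection{The index of rigidity}

Let $\cL$ be a local system on $M$ with monodromy $\varrho$. Let $\cL_v$ and $\cL_T$ be its restrictions to $M_v$ and to a torus $T$. Set $z(T)=\dim\End(\cL_T)$. For a loop $\gamma$, let $z(\gamma)$ be the dimension of the centralizer of $\varrho(\gamma)$.

\begin{definition}\em
The \emph{local data} of $\cL$ are the isomorphism classes of the $\cL_T$, for all inner and boundary tori. They are \emph{finite} if each $\cL_T$ has finite monodromy. We say that $\cL$ is
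\begin{itemize}
\item \emph{rigid} [\emph{semi-rigid}] if there is only one isomorphism class [there are finitely many] with the local data of $\cL$;
\item \emph{isolated} if every representation close enough to $\varrho$ with the same local data is conjugate to $\varrho$;
\item \emph{cohomologically rigid} if $H^1(M,\End\cL)\to\bigoplus_iH^1(\langle\mu_i\rangle,\End\cL)$ is injective.
\end{itemize}
\end{definition}

The last notion is the local form of the one in \cite{EG}. Our local data determine those of \cite{NS}. They add only the monodromies along the singular fibers, for which there are finitely many possibilities. So a local system that is rigid in the sense of \cite{NS} is rigid in ours, and the two notions of semi-rigidity agree.

For non-logarithmic $\cL$ we define the \emph{index of rigidity}
\begin{equation}\label{index}
\rig(\cL)=\sum_ve_v\,z(\delta_v)+\sum_iz(T_i)=\sum_v\langle\cL_v,\cL_v\rangle-2\sum_{T\text{ inner}}z(T).
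\end{equation}
The second equality follows from (\ref{form}).

\begin{theorem}\label{crit}
Let $\cL$ be irreducible and non-logarithmic. Then $\rig(\cL)\le2$, and the following are equivalent:
$(a)$ $\cL$ is rigid; $(b)$ $\cL$ is semi-rigid; $(c)$ $\cL$ is isolated; $(d)$ $\rig(\cL)=2$; $(e)$ $\cL$ is cohomologically rigid.
\end{theorem}

\noindent{\bf First part of the proof.} We adapt Katz's argument. Let $\cL'$ have the local data of $\cL$. Then $\langle\cL_v,\cL'_v\rangle=\langle\cL_v,\cL_v\rangle$. A morphism on $M$ is a family of morphisms on the pieces that agree on the inner tori, so
\[ \hom(\cL,\cL')\ge\sum_v\hom(\cL_v,\cL'_v)-\sum_{T\text{ inner}}z(T). \]
Adding the same inequality for $\hom(\cL',\cL)$ and using (\ref{form}), we get
\[ \rig(\cL)\le\hom(\cL,\cL')+\hom(\cL',\cL). \]
Taking $\cL'=\cL$ gives $\rig(\cL)\le2$. If $\rig(\cL)=2$, there is a nonzero morphism between $\cL$ and $\cL'$. It is an isomorphism, because $\cL$ is irreducible and the ranks are equal. Hence $(d)\Rightarrow(a)\Rightarrow(b)$.

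The conjugacy class of an irreducible representation has maximal dimension, so it is not in the closure of another one. Hence $(b)\Rightarrow(c)$, with no hypothesis on logarithms.

If $(e)$ holds, the scheme of representations with prescribed classes of the $\varrho(\mu_i)$ has at $\varrho$ the same tangent space as the orbit of $\varrho$. So the orbit is open in it, and $(e)\Rightarrow(c)$. We prove in the next section that $(c)$ implies $(d)$ and $(e)$.

\section{Recognition of a rigid local system}\label{recog}

In this section $\cL$ is irreducible and isolated. Consider an algebraic family of local systems over an irreducible variety, which contains $\cL$ and has constant local data. Its traces are constant near $\cL$, hence everywhere. So all its members are isomorphic to $\cL$.

\subsection{The pieces}

A \emph{gluing} of the $\cL_v$ is a choice, for each inner torus, of an isomorphism between the two restrictions to it. Varying the gluing is the bending construction of \cite{JM}.

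\begin{lemma}\label{trans}
The group $G=\prod_v\Aut(\cL_v)$ acts transitively on the gluings. The difference map $\bigoplus_v\End(\cL_v)\to\bigoplus_{T\text{ \rm inner}}\End(\cL_T)$ is surjective, and
\begin{equation}\label{count}
\sum_v\dim\End(\cL_v)-\sum_{T\text{ \rm inner}}z(T)=1.
\end{equation}
In particular, if $M',M''$ are the sides of an inner torus $T$,
\begin{equation}\label{sum}
\End(\cL_T)=\End(\cL|_{M'})+\End(\cL|_{M''}).
\end{equation}
\end{lemma}
\pf The gluings form an open subset of a vector space and have the local data of $\cL$. So they all give local systems isomorphic to $\cL$, which means that $G$ is transitive. The difference map is the differential of the orbit map, and its kernel is $\End(\cL)=\C$. To get (\ref{sum}), lift an element supported on $T$.\fin

From now on we also assume $\cL$ non-logarithmic. Then $\cL_T$ is semisimple for each inner torus.

\begin{lemma}\label{pieces}
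Each $\cL_v$ is a direct sum of Katz systems, and non-isomorphic summands are orthogonal.
\end{lemma}
\pf A composition series of $\cL_v$ gives, by the Rees construction, a family $\cL_{v,t}$, $t\in\C$. Its members are isomorphic to $\cL_v$ for $t\neq0$, and $\cL_{v,0}$ is semisimple. The series splits on each inner torus, so the family is trivial there. We can therefore glue it to the other pieces and obtain a family $\cL_t$ on $M$. By Lemma \ref{trans}, $\cL_t\simeq\cL$ for $t\ne0$. So $\cL_0$ has the traces of $\cL$, and $\cL_0\simeq\cL$. Hence $\cL_v$ is semisimple.

Let $S\not\simeq S'$ be irreducible summands with $\langle S,S'\rangle\ne0$. By (\ref{form}) there is a nonsplit extension of $S$ by $S'$ that splits on $\partial M_v$. Replace $S\oplus S'$ by the extension whose class is $t$ times this one. We get a family on $M$ with constant local data, equal to $\cL$ for $t=0$. For $t\ne0$ its restriction to $M_v$ is not semisimple, a contradiction.

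Finally, assume that an irreducible summand $S$ is not a Katz system. There are $\tilde S\not\simeq S$ arbitrarily close to $S$ with isomorphic restrictions to $\partial M_v$. The isomorphisms can be taken close to the identity. Replacing one copy of $S$ by $\tilde S$ contradicts the fact that $\cL$ is isolated.\fin

\subsection{The combinatorics of the gluing}

A \emph{slot} of a Katz system $S$ on $M_v$ is a pair $b=(T,\chi)$, where $T\subset\partial M_v$ is an inner torus and $\chi$ is a character of $\pi_1(T)$ occurring in $S$. Let $d(S,b)$ be the multiplicity of $\chi$ in $S$. It is zero if $b$ is not a slot of $S$.

\begin{definition}\label{adm}\em
A finite nonempty set $\cS$ of isomorphism classes of Katz systems on the pieces of $M$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[$(i)$] The members of $\cS$ are semisimple on the inner tori. Distinct members on the same piece are orthogonal.
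\item[$(ii)$] The members can be numbered $S_0,\ldots,S_n$, and the slots of all of them $b_1,\ldots,b_n$, so that for each $j\ge1$ we have $d(S_j,b_j)=1$, and the other members with slot $b_j$ form a nonempty subset of $\{S_0,\ldots,S_{j-1}\}$ lying on the side of the torus opposite to $S_j$.
\end{enumerate}
The \emph{multiplicities} of $\cS$ are $m_0=1$ and $m_j=\sum_{i<j}m_i\,d(S_i,b_j)$.
\end{definition}

The multiplicities are the unique primitive positive solution of the equations stating that each slot has the same total multiplicity on its two sides. So they do not depend on the numbering.

\begin{theorem}\label{recognition}
The set $\cS$ of irreducible summands of the $\cL_v$ is admissible, and $S_j$ occurs $m_j$ times.
\end{theorem}
\pf Condition $(i)$ is Lemma \ref{pieces}. Write $\cL_v=\bigoplus_SW_S\otimes S$, so that $G=\prod_S\mathrm{GL}(W_S)$. A gluing is a collection of isomorphisms $g_b:V'_b\to V''_b$ between the eigenspaces on the two sides of each slot $b$. By Lemma \ref{trans}, every $G$-invariant function of the $g_b$ is constant.

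We say that $S$ \emph{fills} $b$ if $d(S,b)=1$ and $S$ is the only member with slot $b$ on its side. The eigenspace on that side is then identified with $W_S$. If a side is not filled, its eigenspace has a proper nonzero $G$-stable subspace. We make three observations.

(1) Each slot is filled on at least one side. Otherwise, for such subspaces $U'\subset V_b'$ and $U''\subset V''_b$, the function $\dim(g_bU'\cap U'')$ is invariant and not constant.

(2) The graph with vertex set $\cS$, whose edges are the slots filled on both sides, is a forest. Otherwise the trace of the composition of the $g_b^{\pm1}$ around a cycle is invariant and not constant. Along a tree of this forest $\dim W_S$ is constant.

(3) The members of one tree fill at most one slot that is not an edge. Suppose they fill two. Take proper nonzero $G$-stable subspaces on the unfilled sides, and carry both to the same $W_S$ by the gluing maps. The dimension of their intersection is invariant and not constant.

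Now (\ref{count}) reads $\sum_S(\dim W_S)^2-\sum_b(\dim V'_b)^2=1$. A tree with $\dim W_S=m$ contributes $0$ to the left hand side if it fills an extra slot, and $m^2$ if it does not. So exactly one tree fills no extra slot, and for it $m=1$.

For any other tree we have $m\ge2$, and the members on the unfilled side of its extra slot have $\dim W_S<m$. Take as its root the member that fills this slot. Root the distinguished tree anywhere. List the trees by increasing $m$, and the members of each tree by increasing distance to the root. This numbering verifies $(ii)$, and $\dim W_{S_j}=m_j$ by induction.\fin

\noindent{\bf End of the proof of Theorem \ref{crit}.} Assume $(c)$. By Lemma \ref{pieces}, $\langle\cL_v,\cL_v\rangle=2\dim\End(\cL_v)$. So $(d)$ follows from (\ref{index}) and (\ref{count}).

To prove $(e)$ we use the definiteness of $B$, as in Kashiwara's theorem on quasi-unipotence \cite{Ka}. Choose Hermitian inner products on the $W_S$ and on the eigenspaces of each $S$ at its slots. By Lemma \ref{trans} we can assume that all $g_b$ are unitary. Each $R\in\End(\cL_v)=\bigoplus\End(W_S)$ then has an adjoint $R^*\in\End(\cL_v)$, which restricts to the adjoint of $R$ on each inner torus. Set $\|R\|^2=\tr(R^*R)$.

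Let $c$ be a cocycle with values in $\mathcal F=\End\cL$ whose class vanishes on the meridians. Let $R_v$ be the component of $c(\delta_v)$ in $\mathcal F^{\delta_v}$. Since $\delta_v$ is central in $\pi_1(M_v)$, $R_v\in\End(\cL_v)$. The map $\gamma\mapsto\tr(R_v^*c(\gamma))$ is a homomorphism $\pi_1(M_v)\to\C$. It vanishes on the meridians, and takes the value $\tr(R_v^*R_w)$ on $\delta_w$ for $w$ equal or adjacent to $v$. By (\ref{plumb}),
\[ b_v\|R_v\|^2=\sum_{w\text{ adjacent to }v}\tr(R_v^*R_w)\le\sum_{w\text{ adjacent to }v}\|R_v\|\,\|R_w\|. \]
Summing over $v$ and using that $B$ is positive definite, we get $R_v=0$ for all $v$.

So the class of $c$ vanishes on every $\langle\delta_v\rangle$ and every $\langle\mu_i\rangle$. Its restriction to $M_v$ therefore comes from $H^1_{par}(\Sigma_v,\mathcal F^{\delta_v})$, which is zero by Lemma \ref{pieces}. By the Mayer--Vietoris sequence and the surjectivity in Lemma \ref{trans}, the class of $c$ is zero.\fin

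\section{Reconstruction of a rigid local system}\label{recon}

\begin{theorem}\label{reconstruction}
Let $\cS$ be admissible. Up to isomorphism there is a unique local system $\cL(\cS)$ on $M$ whose restriction to each $M_v$ is the sum of the $S_j^{\oplus m_j}$ with $S_j$ on $M_v$. The map $\cS\mapsto\cL(\cS)$ is a bijection from the admissible sets onto the isomorphism classes of irreducible rigid non-logarithmic local systems.
\end{theorem}
\pf The two restrictions to an inner torus are semisimple and have the same multiplicities. So gluings exist. Given two gluings, use $\mathrm{GL}(m_j)$, for $j=1,\ldots,n$ in this order, to make them agree at $b_j$. This does not disturb $b_i$ for $i<j$, which is not a slot of $S_j$. Hence $\prod_j\mathrm{GL}(m_j)$ acts transitively on the gluings, $\cL=\cL(\cS)$ is unique, and
\[ \dim\End(\cL)=\sum_{j\ge0}m_j^2-\sum_{j\ge1}m_j^2=1. \]
The $\cL_v$ are semisimple, so the semisimplification of $\cL$ has the same restrictions to the pieces. By uniqueness $\cL$ is semisimple, hence irreducible.

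By orthogonality, $\rig(\cL)=2\sum_{j\ge0}m_j^2-2\sum_{j\ge1}m_j^2=2$. So $\cL$ is rigid. It determines $\cS$, and the map is surjective by Theorem \ref{recognition}.\fin

This proves Theorem \ref{A}. Katz systems are listed by the middle convolution algorithm of \cite{Kt}, and admissibility depends only on their local monodromies.

\begin{remark}\em
Sections \ref{rigid}--\ref{recon} only use that the exceptional divisor is a negative definite tree of rational curves. They apply without change to a curve on a normal surface germ whose link is a rational homology sphere.
\end{remark}

\section{Pochhammer local systems on a branch}\label{poch}

We keep the notations of Section \ref{branches}. A local system on $M^j$ is \emph{Pochhammer of multiplicity one}, with \emph{special eigenvalue} $\lambda\ne1$, if it has rank $n_j$, has no nonzero invariants, and $\alpha_j$ acts as a pseudo-reflection of determinant $\lambda$ \cite[Section 4]{NS}. The meridians of the $n_j$ strands generate $\pi_1(M^j)$. So the linear forms that define their fixed hyperplanes are a basis of the dual of the fiber.

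Set $D=2N_1\cdots N_g$. We call $\lambda$ \emph{generic} if
\[ \lambda^D\ne1\qquad\text{and}\qquad\lambda^{D(N_j-N_ik_{i+1}\cdots k_j)}\ne1\quad\text{for }1\le i<j\le g. \]
The exponents are nonzero, since $N_j$ is prime to $k_j$.

\subsection{The eigenvalue of the parallel}

For $R=\C$ the following identity is due to Cornwell \cite{Co}. We need it over rings with nilpotents.

\begin{lemma}\label{parallel}
Let $R$ be a commutative ring, and let $\pi_1(M^j)$ act on a free $R$-module $V$ of rank $n_j$. Let $f:V\to R$ be a surjective linear form whose kernel is fixed pointwise by $\alpha_j$ and stable under $\beta_j$. Let $\eta,\nu$ be the eigenvalues of $\alpha_j,\beta_j$ on $V/\ker f$. Assume that the translates of $f$ attached to the strands form a basis of the dual of $V$. Then $\nu=(-\eta)^{-w_j}$.
\end{lemma}
\pf Follow the $n_j$ forms along the braid. At a crossing two forms $f',f''$ exchange places. The form $f'$ of the upper strand is unchanged. The form $f''$ is composed with the meridian of the upper strand, or with its inverse, and this adds a multiple of $f'$ to it. So each crossing multiplies the determinant of the forms by $-1$.

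At the end of the braid we find the initial forms multiplied by units. The product of these units is, up to inversion, the eigenvalue of the blackboard parallel $\beta_j\alpha_j^{w_j}$. Hence $\nu\eta^{w_j}=(-1)^{w_j}$.\fin

\subsection{Reconstruction from a tree}

\begin{definition}\label{trees}\em
A \emph{$\lambda$-tree of height $j$} is a rooted tree whose vertices $u$ carry labels $\eta_u\in\C^*$. The root has level $j$ and label $\lambda$. A vertex $u$ of level $i\ge1$ has $k_i$ children, of level $i-1$. Their labels are $(-1)^{k_i-1}\eta_u\zeta$, where $\zeta$ runs over $k_i$ distinct $N_i$-th roots of unity with product $1$. We denote by $Z_u$ the set of these labels, and we put $\varepsilon_u=(-1)^{w_i}\eta_u^{N_i}$.
\end{definition}

Since $k_i$ is prime to $N_i$, the number of $\lambda$-trees of height $g$ is
\begin{equation}\label{number}
\prod_{i=1}^g\left(\frac1{N_i}\binom{N_i}{k_i}\right)^{k_{i+1}\cdots k_g}.
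\end{equation}

Let $\lambda$ be generic. Then all labels are generic. We attach to a $\lambda$-tree $\tau$ of height $j$ an irreducible Pochhammer local system $\cL_\tau$ of multiplicity one on $M^j$, with special eigenvalue $\lambda$. The construction follows the idea of \cite{Si} and \cite[Section 6]{NS}. For $j=0$ it is the character $\alpha_0\mapsto\lambda$.

For $j\ge1$ write $k,a,N,w,w'$ for $k_j,a_j,N_j,w_j,w_{j-1}$. Let $\tau_1,\ldots,\tau_k$ be the subtrees below the root, with root labels $\eta_1,\ldots,\eta_k$. On $T^{j-1}$ the local system $\bigoplus\cL_{\tau_i}$ is the direct sum of its $\alpha_{j-1}$-invariant part $Q$ and of $k$ characters. By Lemma \ref{parallel} these take the values $\eta_i$ and $\nu_i=(-\eta_i)^{-w'}$ on $\alpha_{j-1}$ and $\beta_{j-1}$. All of them take the value $\varepsilon=(-1)^w\lambda^N$ on $\delta_j$. Their values $\xi_i=\eta_i^s\nu_i^r$ on $\omega_\infty$ verify $\xi_i^k=\varepsilon^r/\eta_i$. So the $\xi_i$ are distinct and $\xi_i^k\ne\varepsilon^r$.

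By (\ref{turb}) and Levelt's theorem there is an irreducible local system $P$ of rank $k$ on $C^j$ with the following properties: $\delta_j$ acts as $\varepsilon$, the eigenvalues of $\omega_0$ are the $k$-th roots of $\varepsilon^r$, those of $\omega_\infty$ are the $\xi_i$, and $\alpha_j$ is a pseudo-reflection. Since $\prod\xi_i=(-1)^{kw'r}\lambda^{rN-1}$, the determinant of $\alpha_j$ is
\[ (-1)^{k-1}\varepsilon^r\big/\textstyle\prod\xi_i=(-1)^{(k-1)(1+rN)}\lambda=\lambda, \]
because $rN$ is odd when $k$ is even.

The local system $Q$ extends to the solid torus containing $C^j$. We obtain $\cL_\tau$ by gluing $P\oplus Q$ to $\bigoplus\cL_{\tau_i}$. The result does not depend on the gluing, since the automorphisms of $Q$ and of the $k$ characters extend to one of the two sides.

A nonzero invariant subspace of $\cL_\tau$ contains some $\cL_{\tau_i}$, hence $P$, hence every $\cL_{\tau_i}$. So $\cL_\tau$ is irreducible. It is non-logarithmic by construction, and it determines $\tau$.

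\begin{theorem}\label{treerigid}
Let $\lambda$ be generic and $\tau$ of height $g$. Then $\cL_\tau$ is rigid if and only if, for all vertices $u,u'$ of the same level $j\ge1$,
\begin{equation}\label{nonres}
\eta_u^{N_j}=\eta_{u'}^{N_j}\quad\Longrightarrow\quad\#(Z_u\cap Z_{u'})\ge k_j-1 .
\end{equation}
\end{theorem}
\pf By Section \ref{branches},
\[ \rig(\cL_\tau)=z(\alpha_0)+\sum_{j=1}^g\big(z(c_j)-z(\delta_j)\big)+z(T^g). \]
Let $p_j$ [$q_j$] be the number of ordered pairs of vertices of level $j$ with $\eta_u=\eta_{u'}$ [$\varepsilon_u=\varepsilon_{u'}$]. Let $A_j$ be the multiset of eigenvalues of $\beta_j$ on the $\alpha_j$-invariants of $\cL_\tau$, so that $A_0=\emptyset$. For a multiset $A$, let $z(A)$ be the sum of the squares of its multiplicities.

On $C^j$ the local system $\cL_\tau$ is a sum of Levelt systems $P_u$, one for each vertex of level $j$, and of characters of the solid torus. On $P_u$ the eigenvalues of $c_j$ are the $k_j$-th roots of $\varepsilon_u$. On the characters, the values of $c_j$ form $A_{j-1}$, and those of $\delta_j$ and of $\beta_j$ form the multiset $A'$ of its $k_j$-th powers. So $A_j$ consists of $A'$ and of $k_j-1$ copies of each $\varepsilon_u$. By genericity no $\varepsilon_u$ of level $j$ lies in $A'$. Therefore
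\[ z(c_j)=z(A_{j-1})+k_jq_j,\quad z(\delta_j)=z(A')+k_j^2q_j,\quad z(A_j)=z(A')+(k_j-1)^2q_j . \]
Hence $z(c_j)-z(\delta_j)=z(A_{j-1})-z(A_j)-(k_j-1)q_j$. Also $z(\alpha_0)=p_0$, $z(T^g)=z(A_g)+1$ and $p_g=1$. It follows that
\[ \rig(\cL_\tau)-2=\sum_{j=1}^g\big(p_{j-1}-p_j-(k_j-1)q_j\big). \]
Now $p_{j-1}=\sum\#(Z_u\cap Z_{u'})$, summed over the pairs of level $j$, and only pairs with $\varepsilon_u=\varepsilon_{u'}$ contribute. Such a pair contributes $\#(Z_u\cap Z_{u'})-k_j+1$ to the $j$-th term, minus $1$ if $\eta_u=\eta_{u'}$.

The product of the elements of $Z_u$ is $\eta_u^{k_j}$. So $Z_u=Z_{u'}$ forces $\eta_u=\eta_{u'}$, and $\#(Z_u\cap Z_{u'})=k_j-1$ forces $\eta_u\ne\eta_{u'}$. The contribution is zero in these two cases and negative otherwise. We conclude by Theorem \ref{crit}.\fin

\subsection{Recognition of the tree}

\begin{theorem}\label{treerec}
Let $\cL$ be an irreducible semi-rigid Pochhammer local system of multiplicity one on $M^g$, with generic special eigenvalue $\lambda$. Then $\cL\simeq\cL_\tau$ for a unique $\lambda$-tree $\tau$.
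\end{theorem}
\pf The local system $\cL$ is isolated, so (\ref{sum}) holds by Lemma \ref{trans}, which makes no hypothesis on logarithms. We prove by induction on $j$ that every Pochhammer local system $\cL$ of multiplicity one on $M^j$, with generic special eigenvalue and verifying (\ref{sum}) on $T^0,\ldots,T^{j-1}$, is some $\cL_\tau$. The case $j=0$ is clear. Let $V$ be the fiber of $\cL$ at a point of $T^{j-1}$.

Let $F\subset\pi_1(C^j)$ be the normal subgroup generated by $\alpha_j$. It is generated by the meridians of $k$ strands, and it contains $\alpha_{j-1}$. The $n_j$ strands of $K_j$ form $n_{j-1}$ families, conjugate to this one by elements $g_i\in\pi_1(M^{j-1})$. So $P=V/V^F$ is a representation of $\pi_1(C^j)$ of dimension $k$, with $P^F=0$, and
\begin{equation}\label{free}
V\simeq\bigoplus_{i=1}^{n_{j-1}}V/g_iV^F .
\end{equation}

An endomorphism of $P$ acts by a scalar on the line $P/P^{\alpha_j}$. After subtracting this scalar, its image is a subrepresentation fixed by $\alpha_j$, hence zero. So all endomorphisms of $P$ are scalar. In particular $\delta_j$ is a scalar on $P$. By Lemma \ref{parallel} it equals $\lambda^{ak}(-\lambda)^{-w}=(-1)^w\lambda^N=\varepsilon$.

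An eigenvector of $\omega_\infty$ or $\omega_0$ in $P$ that is fixed by $\alpha_j$ would span a subrepresentation fixed by $F$. So both elements have eigenspaces of dimension one on $P$. Hence $P$ is free of rank one over $R=\C[\omega_\infty]\subset\End_\C(P)$. The loops $\alpha_{j-1},\beta_{j-1}$ act on $P$ by elements $\eta,\nu$ of $R$.

By (\ref{sum}) we can write $\varrho(\omega_\infty)=\phi+\psi$, with $\phi\in\End(\cL|_{C^j})$ and $\psi\in\End(\cL|_{M^{j-1}})$. The endomorphism $\phi$ preserves $V^F$ and is scalar on $P$. We can assume that this scalar is zero. Then $\psi$ preserves $V^F$ and induces $\omega_\infty$ on $P$. It commutes with the $g_i$. So by (\ref{free}) it makes $V$ a free $R$-module of rank $n_{j-1}$, on which $\pi_1(M^{j-1})$ acts $R$-linearly.

Lemma \ref{parallel}, applied to $V\to P\simeq R$, gives $\nu=(-\eta)^{-w'}$. Hence
\[ \varepsilon=\eta^a\nu^k=(-1)^{kw'}\eta^N\quad\text{in }R . \]
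Since $\omega_\infty=\eta^s\nu^r$, the algebra $R$ is generated by $\eta$. So $R$ is reduced, and $\eta$ has $k$ distinct eigenvalues $\eta_i$. They verify $\eta_i^N=((-1)^{k-1}\lambda)^N$. Their product is $\lambda^k$, because $\alpha_{j-1}$ is a product of $k$ conjugates of $\alpha_j$. They are therefore the labels of the children of the root of a $\lambda$-tree.

The idempotents of $R$ split $\cL|_{M^{j-1}}$ into $k$ Pochhammer local systems of multiplicity one, with special eigenvalues $\eta_i$. Property (\ref{sum}) passes to restrictions and to direct summands. By induction these summands are of the form $\cL_{\tau_i}$.

Since no $\eta_i$ equals $1$, the image of $\alpha_{j-1}-1$ is a complement of $V^F$ in $V$. It coincides with the sum of the images of $x-1$, $x\in F$, which is stable under $\pi_1(C^j)$ and has dimension at most $k$. So $\cL|_{C^j}\simeq P\oplus V^F$. The eigenvalues of $\omega_0$ on $P$ are the $k$-th roots of $\varepsilon^r$, each once. By Levelt's theorem $P$ is the local system used in the construction, and $\cL\simeq\cL_\tau$.\fin

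Theorems \ref{treerigid} and \ref{treerec} prove Theorem \ref{B}. If the $N_j$ are pairwise coprime, the hypothesis of (\ref{nonres}) forces $u=u'$. We obtain the following count.

\begin{corollary}
If $N_1,\ldots,N_g$ are pairwise coprime and $\lambda$ is generic, the number of irreducible rigid Pochhammer local systems of multiplicity one with special eigenvalue $\lambda$ is (\ref{number}).
\end{corollary}

\subsection{An example of a non-integral rigid Pochhammer local system}\label{example}

Let $Y$ be the branch $x=t^4$, $y=t^{10}+t^{11}$. Then $(k_1,a_1)=(2,5)$, $(k_2,a_2)=(2,21)$, $N_1=5$ and $N_2=11$. For each generic $\lambda$ there are $20$ rigid local systems $\cL_\tau$, of rank $4$.

The two vertices of level one have labels $\eta_{1},\eta_2=-\lambda\zeta^{\pm1}$, with $\zeta$ a primitive $11$-th root of unity. Their children have labels $-\eta_i\theta_i^{\pm1}$, with $\theta_i$ a primitive fifth root of unity. Consider one of the ten trees with $\theta_1\ne\theta_2^{\pm1}$. Let $\lambda$ be a generic root of unity of order prime to $11$, and let $\fp$ be a prime above $11$.

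Let $f_i$ be the diagonal coefficient of $\alpha_0^2$ on the $\eta_i$-eigenline of $\alpha_1$ in $\cL_{\tau_i}$. By (\ref{turb}) with $r=1$, $s=2$, the trace of $\alpha_1\alpha_0^2$ on $\cL_{\tau_i}$ is zero. So
\[ f_i=-\eta_i^2(\theta_i^2+\theta_i^{-2})/(\eta_i-1). \]
The $f_i$ are integral at $\fp$, and $f_1-f_2\equiv\pm\lambda^2\sqrt5/(\lambda+1)$ is a unit.

These two eigenlines span the Levelt system $P$ on $C^2$. Let $d_1,d_2$ be the corresponding diagonal coefficients of $\alpha_2-1$. We have $d_1+d_2=\lambda-1$, and $\alpha_2\omega_\infty$ has trace zero on $P$. Hence
\[ (1+d_1)(\xi_1-\xi_2)=-(\lambda+1)\xi_2 . \]
Since $\xi_1/\xi_2$ is a primitive $11$-th root of unity, $d_1$ has a pole at $\fp$. Therefore
\[ \tr\varrho(\alpha_2\alpha_0^2)-\tr\varrho(\alpha_0^2)=d_1(f_1-f_2)+(\lambda-1)f_2 \]
is not an algebraic integer. The local data of $\cL_\tau$ are finite.

\section{Application to Simpson's conjecture}\label{simpson}

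A local system is \emph{integral} if all its traces are algebraic integers. Every subquotient of the complexification of a local system of $\Z$-modules of finite rank is integral. In particular this holds for local systems of geometric origin.

\subsection{Local systems of rank two on one side of a torus}

Let $A$ be an arm and $\mathcal F$ a local system on $A$. Set
\[ \iota_A(\mathcal F)=\sum_{M_u\subset A}e_u\dim\mathcal F^{\delta_u}+\sum_{T_i\subset A}\dim\mathcal F^{\pi_1(T_i)} . \]
The pieces of $A$ form a tree, so $\iota_A(\C)=1$. If $M',M''$ are the sides of an inner torus, $\rig(\cL)=\iota_{M'}(\End\cL)+\iota_{M''}(\End\cL)$.

\begin{lemma}\label{chars}
On every arm $A$ at $v$ there is a character $\psi$ of prime order with $\psi(\delta_v)=1$, $\psi(\gamma)\ne1$ and $\iota_A(\psi^{\pm1})=0$. If $A$ is marked, the order can be any large prime.
\end{lemma}
\pf If $A$ is marked, take $\psi=\zeta^h$, with $h$ as in Lemma \ref{arms} and $\zeta$ a root of unity of large prime order. It is nontrivial on $\gamma$ and on every $\delta_u$.

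Otherwise take a character of $H_1(A)/\langle\delta_v\rangle$ of prime order $q$. Let $d_u\ne0$ be the class of $\delta_u$ in $H_1(A)\simeq\Z$. The Alexander polynomial of the knot exterior $A$ is $(t-1)\prod_u(t^{|d_u|}-1)^{-e_u}$ \cite[Theorem 12.1]{EN}. So $-\iota_A(\psi^{\pm1})$ is its order of vanishing at a primitive $q$-th root of unity. This order is zero, since the polynomial takes the value $\pm1$ at $t=1$ and the $q$-th cyclotomic polynomial takes the value $q$.\fin

Let $v$ be a rupture vertex and $T\subset\partial M_v$ an inner torus, with basis $\delta_v,\gamma_0$. Let $N$ be the side of $T$ containing $M_v$. Choose two arms $A_1,A_2\subset N$ at $v$ and characters $\psi_1,\psi_2$ on them as in Lemma \ref{chars}. Set $t_j=\psi_j(\gamma_j)$, where $\gamma_j$ is the loop $\gamma$ of the arm $A_j$. Let $\fp$ be a place of $\overline\Q$ above a prime $p$ different from the orders of the $\psi_j$, and let $\mathcal O$ be its valuation ring.

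\begin{lemma}\label{ranktwo}
Let $\psi$ be a nontrivial character of finite order of $\pi_1(T)$ with $\psi(\delta_v)=1$. Assume that $t=\psi(\gamma_0)$ is not congruent modulo $\fp$ to any of the numbers $t_1^{\pm1}t_2^{\pm1}$. There is a representation $H:\pi_1(N)\to\mathrm{SL}_2(\mathcal O)$ such that:
\begin{enumerate}
\item[$(a)$] $H$ is irreducible modulo $\fp$, and $H(\gamma_0)$ is not scalar modulo $\fp$;
\item[$(b)$] on $T$ it is a sum of two characters with ratio $\psi$;
\item[$(c)$] its projective image is trivial on $\delta_v$ and on the arms at $v$ in $N$ other than $A_1,A_2$, and on $A_j$ it is diagonal with ratio $\psi_j$;
\item[$(d)$] $\iota_N(\End H)=0$.
\end{enumerate}
\end{lemma}
\pf Choose $x$ with $x^2t_2=tt_1$. The sets $\{1,t_1\}$ and $\{x,xt_2\}$ are disjoint modulo $\fp$, by the hypothesis on $t$. So the companion matrices with these eigenvalues are irreducible modulo $\fp$. Their quotient is a pseudo-reflection of determinant $t^{\pm1}$, and is not scalar modulo $\fp$.

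This gives a projective representation of $\pi_1(\Sigma_v)$ in which $\gamma_0,\gamma_1,\gamma_2$ have eigenvalue ratios $t,t_1,t_2$ and the other boundary loops act trivially. Extend it to the arms as prescribed in $(c)$. Since $t_j\not\equiv1$, the eigenprojectors of $\gamma_j$ are integral for $j=1,2$. So the extension is integral.

It lifts to $\mathrm{SL}_2$. Indeed, $N$ is a compact submanifold of $S^3$, so $H_1(N)$ is free and $H_2(N)$ is generated by the boundary tori. On these tori the representation is diagonal, so the obstruction in $H^2(N,\Z/2)$ vanishes.

If there are $d$ arms at $v$ in $N$, then $e_v=1-d$, and
\[ \iota_N(\End H)=4(1-d)+2+2+4(d-2)=0.\quad\Box \]
\vspace{1ex}

\subsection{Integrality}

\begin{theorem}\label{nonint}
If $Y$ is topologically weighted homogeneous, every irreducible rigid local system with finite local data is integral. If it is not, then for every large prime $p$ there is an irreducible rigid local system of rank three, with finite local data, that has a trace with a pole above $p$.
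\end{theorem}
\pf Assume that $v$ is the only rupture vertex. The arms at $v$ are solid tori or collars, so $\pi_1(M_v)$ maps onto $\pi_1(M)$. By Lemma \ref{pieces}, $\cL_v$ is a Katz system. It is the product of a character of finite order by a rigid local system on $\Sigma_v$ with finite local monodromies. So it is integral.

Otherwise choose two rupture vertices $w,v$, joined by a possibly empty chain of pieces with $e_u=0$. We identify all the tori of this chain with the one, $T$, that lies on $M_w$. Let $M'\supset M_w$ and $M''\supset M_v$ be the sides of $T$. We name the vertices so that $M''$ is marked. The loops $\delta_w,\delta_v$ are independent in $H_1(T)$. Lemma \ref{arms} gives $h:H_1(M'')\to\Q$ with $h(\delta_w)=0$ and $h(\delta_u)>0$ on $M''$. We rescale it so that $h(\delta_v)=\ell(\delta_v)$.

Let $p$ be a large prime, $\fp$ a place above $p$, and $\zeta$ a primitive $p$-th root of unity. Powers of $\zeta$ with rational exponents of denominator prime to $p$ make sense, and are congruent to $1$ modulo $\fp$. We call a root of unity or a character \emph{bounded} if its order is bounded independently of $p$.

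\emph{The side $M'$.} Choose characters $\psi_1,\psi_2$ on two arms at $w$ in $M'$, with $t_1\ne t_2^{\pm1}$. This is possible by Lemma \ref{chars} if one of the two arms is marked. If neither is marked it is automatic. Indeed, otherwise $\psi_1$ and $\psi_2^{\mp1}$, extended by $1$, would give a nontrivial character of $H_1(M)$ that is trivial on the meridians.

Lemma \ref{ranktwo} with $\psi=\zeta^{2h}$ gives a representation $H'_0$. Its characters on $T$ are $\sigma_0\zeta^{\pm h}$, with $\sigma_0^2=1$. Choose $\xi$ with $\xi^{\ell(\delta_v)}=\sigma_0(\delta_v)$ and set $H'=(\zeta/\xi)^\ell\otimes H'_0$. The characters of $H'$ on $T$ are
\[ \chi_1=\sigma\zeta^{\ell+h},\qquad\chi_2=\sigma\zeta^{\ell-h}, \]
where $\sigma$ is bounded and $\sigma(\delta_v)=1$. So $\chi_2(\delta_v)=1$. The characters $\chi_1,\chi_2,1$ are distinct, and $\chi_1\equiv\chi_2$ modulo $\fp$.

\emph{The side $M''$.} Some arm at $v$ in $M''$ is marked. Take it as $A_1$, and take $\psi_1$ of a fixed prime order that divides neither $2\ell(\delta_v)$ nor the order of $\psi_2$. Then Lemma \ref{ranktwo} applies to $\psi=\chi_2$ and gives a representation $H''_0$. Its characters on $T$ are $\varphi^{\pm1}$, where $\varphi^2=\chi_2$.

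By Lemma \ref{arms} we can extend $\varphi$ and $\chi_1$ to $M''$ as bounded multiples of $\zeta^{(\ell-h)/2}$ and $\zeta^{\ell+h}$. Set $H''=\varphi\otimes H''_0$. Its characters on $T$ are $\chi_2$ and $1$.

\emph{The gluing.} Let $\cL$ be obtained by gluing $H'\oplus\C$ on $M'$ to $\chi_1\oplus H''$ on $M''$. Its local data are finite. Its fiber has a basis $u_1,u_2,u_3$ of eigenvectors for $\chi_1,\chi_2,1$. The representation $H'$ is irreducible on $\langle u_1,u_2\rangle$, and $H''$ is irreducible on $\langle u_2,u_3\rangle$. So $\cL$ is irreducible.

For $M_u\subset M'$, the eigenvalues of $\delta_u$ on $H'$ are bounded multiples of $\zeta^{\ell(\delta_u)}$. For $M_u\subset M''$ outside the chain, the eigenvalues of $\delta_u$ on $H''\otimes\chi_1^{-1}$ are bounded multiples of $\zeta^{-(\ell+3h)(\delta_u)/2}$. The exponents are nonzero. So for large $p$ none of these eigenvalues equals $1$. Hence $\iota_{M'}$ vanishes on $H'$ and its dual, and $\iota_{M''}$ vanishes on $H''\otimes\chi_1^{-1}$ and its dual. Therefore
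\[ \rig(\cL)=\iota_{M'}(\End H')+\iota_{M'}(\C)+\iota_{M''}(\End H'')+\iota_{M''}(\C)=2, \]
and $\cL$ is rigid by Theorem \ref{crit}.

\emph{The pole.} For $g'\in\pi_1(M')$ and $g''\in\pi_1(M'')$, let $a(g')$ and $b(g'')$ be the diagonal coefficients on $u_2$. Then
\begin{equation}\label{trace}
\begin{split}
\tr\varrho(g'g'')={}&\big(a(g')-1\big)\big(b(g'')-\chi_1(g'')\big)\\
&+\big(\tr H'(g')-1\big)\chi_1(g'')+\tr H''(g'').
\end{split}
\end{equation}
The second line is integral. By Burnside's theorem and Nakayama's lemma, in the integral bases of Lemma \ref{ranktwo} the images of $H'$ and of $H''$ each span $M_2(\mathcal O)$.

If $a$ were integral, the projector onto $u_2$ would lie in $M_2(\mathcal O)$. Since $\chi_1\equiv\chi_2$, the restriction of $H'$ to $T$ would be scalar modulo $\fp$, against Lemma \ref{ranktwo}$(a)$. So some $a(g')$ has negative valuation.

If $b-\chi_1$ had positive valuation everywhere, $b$ would induce a unital ring homomorphism $M_2(\overline{\mathbb F}_p)\to\overline{\mathbb F}_p$, which is impossible. So some $b(g'')-\chi_1(g'')$ has valuation at most zero. For these $g',g''$ the trace (\ref{trace}) has a pole at $\fp$.\fin

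A local system with algebraic monodromy has poles above finitely many primes only. So this proves Theorem \ref{C}$(a)$.

\subsection{Variations of Hodge structure}

Integrality depends only on the topology of $Y$. The existence of a Hodge structure depends on its analytic type. The argument below is a local version of the factorization of rank two local systems through orbicurves \cite{CS}.

Let $Y$ be a branch with $g=1$, and set $(k,n)=(k_1,a_1)$. Let $E$ be the rupture curve and $q>\max(n,5)$ a prime. The quotient of $\pi_1(M)$ by $\delta_1$ and $\alpha_1^q$ is the Fuchsian triangle group $\Delta$ of type $(k,n,q)$. It is the fundamental group of the orbifold $E$ with three cone points of these orders. Since $H^2(M,\Z/2)=0$, we can lift $\pi_1(M)\to\Delta$ to $\mathrm{SU}(1,1)$. We obtain an irreducible local system $\cL_\Delta$ with finite local data and index $2+2-4+2=2$. So it is rigid.

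\begin{theorem}\label{hodge}
If $\cL_\Delta$ underlies a polarized complex variation of Hodge structure on the complement of $Y$ in a small ball, then $Y=\{y^k=x^n\}$ in suitable coordinates.
\end{theorem}
\pf By irreducibility the polarization is a multiple of the invariant form of signature $(1,1)$. So there are two Hodge lines. The first step of the Hodge filtration gives a nonconstant equivariant holomorphic map $\Phi$ from the universal covering to one of the two disks $\mathbb D\subset\Pp^1$ preserved by $\Delta$.

Near each point of the resolution $\widetilde X$ the monodromy is finite. So $\Phi$ extends to a local ramified covering by Riemann's theorem, and it has values in $\mathbb D$ by the maximum principle. It induces a holomorphic map $J:\widetilde X\to\mathbb D/\Delta=\Pp^1$. We place the cone points of orders $k,n,q$ at $0,\infty,1$. The meridian of $Y$ acts by a rotation of order $q$, so $J=1$ on the strict transform of $Y$.

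Around an exceptional curve other than $E$ the monodromy group is finite. So $J$ is constant on that curve, again by the maximum principle. On $E$, the map $\Phi$ gives a holomorphic map from the universal covering of the orbifold $E$ to $\mathbb D$, equivariant for an isomorphism of the two groups. Dividing by a torsion free subgroup of finite index, we get a holomorphic homotopy equivalence of compact Riemann surfaces. Hence $J|_E$ has degree one.

Regard $J$ as a germ of meromorphic function at the origin. Outside $Y$ it lifts locally to $\mathbb D$. So the multiplicities of its zeros are divisible by $k$, and those of its poles by $n$. Thus $J=y^k/x^n$, for some coprime germs $x,y$ vanishing at the origin.

Two general fibers of $J$ in $\widetilde X$ are disjoint. Each of them meets the exceptional divisor transversally at a single point, which lies on $E$. So their images have intersection number $kn$ at the origin. This number is also $(y^k\cdot x^n)=kn\,(x\cdot y)$. Hence $x,y$ are coordinates. The branch $Y$ is contained in the irreducible curve $y^k=x^n$, and so equals it.\fin

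\noindent{\bf Proof of Theorem \ref{C}$(b)$.} The condition is necessary by Theorems \ref{nonint} and \ref{hodge}. Conversely, let $Y=\{y^k=x^n\}$. Outside the axes, $\cL$ is the product of a character of finite order by the inverse image of a rigid local system under $y^k/x^n$ \cite[Lemma 3.3]{NS}. By Katz's theorem it is integral and underlies a polarized variation there. The variation extends across the axes, around which the monodromy is trivial.\fin

\section{Special $\mathfrak D$-modules}\label{dmod}

We use the following consequence of the reduction theorem of Cadorel, Deng and Yamanoi \cite[Theorem H]{CDY}. Let $X$ be a normal quasi-projective variety and $K$ a non-archimedean local field. Let $\pi_1(X)\to\mathrm{GL}_m(K)$ be a reductive representation, and $E'\subset X$ a connected Zariski closed subset. If the representation is bounded on the normalization of each irreducible component of $E'$, then it is bounded on $E'$.

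\begin{theorem}\label{alg}
Let $\cL$ be an irreducible rigid local system with finite local data on the complement of $Y$. Let $X$ be a smooth quasi-projective surface, $Z\subset X$ a curve and $\widetilde\cL$ a local system on $X\setminus Z$. Assume that there is an analytic isomorphism of germs $(X,o)\simeq(\C^2,0)$ under which $Z$ contains $Y$ and $\widetilde\cL$ restricts to $\cL$. Then $\cL$ is integral.
\end{theorem}
\pf By rigidity $\cL$ is defined over $\overline\Q$. The representations of $\pi_1(X\setminus Z)$ whose restriction is conjugate to $\varrho$ form a nonempty variety over $\overline\Q$. So we can assume that $\widetilde\cL$ is defined over a number field. It is irreducible because $\cL$ is. Fix a finite place $\fp$.

Let $\widetilde X\to X$ be an embedded resolution of $Z$ at $o$ that dominates the one of $Y$, with exceptional divisor $E$. The local monodromy groups at the points of $E$ are finite. By Selberg's lemma there is a finite Galois covering of $X\setminus Z$ on which the monodromy group of $\widetilde\cL$ is torsion free. Let $X'$ be the normalization of $\widetilde X$ in this covering. The inverse image of $\widetilde\cL$ is semisimple, and has trivial local monodromy at the points above $E$. So it extends to a Zariski open subset of $X'$ containing the preimage of $E$.

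Let $E'$ be a connected component of this preimage. On the normalization of an irreducible component of $E'$, the monodromy group is finite or conjugate to a subgroup of the monodromy group of some $\cL_v$. By Lemma \ref{pieces}, $\cL_v$ is a sum of Katz systems with finite local monodromies. So this group is bounded at $\fp$.

Hence the monodromy group on $E'$ is bounded. It has finite index in the monodromy group of $\cL$. So $\cL$ is bounded at every $\fp$.\fin

This proves Theorem \ref{C}$(c)$. By the microlocal Riemann--Hilbert correspondence of \cite{N}, and by \cite[Section 8]{NS}, each $\cL_\tau$ comes from a regular holonomic special $\mathfrak D$-module of multiplicity one. This module is generated by a multivalued holomorphic function ramified along $Y$. On $y^k=x^n$ these functions are expressed by hypergeometric functions. On other branches they can be of a different nature.

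\begin{corollary}
If $Y$ is not topologically weighted homogeneous, there are germs of regular holonomic $\mathfrak D$-modules with solutions ramified along $Y$ that no analytic change of coordinates turns into the germ of an algebraic holonomic $\mathfrak D$-module. On the branch $x=t^4$, $y=t^{10}+t^{11}$ this holds for the special $\mathfrak D$-modules attached to the ten local systems of Section \ref{example}. The monodromy of the corresponding special functions is not of geometric origin.
\end{corollary}
\pf Take the regular holonomic modules that correspond to the local systems of Theorem \ref{nonint} and Section \ref{example}. An algebraic holonomic module on a surface is an integrable connection outside a curve. So Theorem \ref{alg} applies.\fin

\end{document}
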